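# Quantum walks with time-dependent coins and their Weyl orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Weyl-orbit description of the one-dimensional quantum walk, and Konno's weak limit theorem with it, are extended from a fixed coin to every stationary ergodic time sequence of coins. For a quasiperiodic family of coins the limit density is found in closed form and contains Konno's density. A linearly recurrent sequence is ballistic if and only if it is periodic up to gauge. In contrast, any two coins of different bias admit an aperiodic ordering that is ballistic. For the Fibonacci ordering, generic complex coins obey a sub-ballistic power bound. For almost every pair of real coins no such bound exists, although the velocity is zero.

## I. INTRODUCTION

Quantum walks are basic models of coherent transport and standard tools of quantum computation. Their best known property is ballistic spreading: for a walker with a fixed coin, the pseudo-velocity $X_n/n$ converges in law to Konno's distribution [1,2]. Katori, Fujino and Konno [3] explained this law by attaching to the coin a planar orbit in the momentum space of a Weyl particle.

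Their construction takes the logarithm of the one-step evolution, so it needs the same coin at every step. Here we let the coin vary with time. The role of their orbit is taken by

$$
\boldsymbol\sigma\cdot\mathbf v(k)=-\lim_{n\to\infty}\frac1n\sum_{j=1}^nU_j(k)^\dagger\sigma_3U_j(k), \tag{1}
$$

where $U_j(k)$ is the evolution over the first $j$ steps at wave number $k$, and $\boldsymbol\sigma$ is the vector of Pauli matrices.

A classical comparison shows what is at stake. Suppose that a walker reverses direction with a time-dependent probability bounded away from 0 and 1. The steps then decorrelate exponentially, and $X_n/n\to0$ however the probabilities are ordered. For quantum coins the order is decisive. Periodic sequences are ballistic, while random ones are typically diffusive. Between them lies the Fibonacci sequence, for which Ribeiro, Milman and Mosseri [4] reported from simulations a standard deviation $n^c$ with $c<1$. We prove that their walk has zero velocity, but that for almost every pair of their coins no exponent $c<1$ holds asymptotically.

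Section II defines the model and reviews earlier results. Section III gives the map to the Weyl equation. The five limit theorems are derived in Sec. IV, and Sec. V lists open points. Three technical arguments are placed in the appendices.

## II. THE MODEL AND EARLIER RESULTS

### A. Walks associated with sequences of coins

Throughout, the coins are

$$
A_j=\begin{pmatrix}a_j&b_j\\-b_j^*&a_j^*\end{pmatrix}\in{\rm SU}(2),\qquad 0<|a_j|<1 .
$$

The walker starts at the origin with a qubit $\phi$, whose Bloch vector is $\mathbf s=\phi^\dagger\boldsymbol\sigma\phi$. Its wave function in $k$-space is $U_n(k)\phi$, where

$$
U_n(k)=S(k)A_n\cdots S(k)A_1,\qquad S(k)=e^{ik\sigma_3}.
$$

We abbreviate $\int_{-\pi}^{\pi}dk/2\pi$ by $\int_k$.

Some phases are a matter of gauge. Write $A_j=S(\alpha_j)A(t_j)S(\beta_j)$ with

$$
A(t)=\frac1{\sqrt{1+t^2}}\begin{pmatrix}1&t\\-t&1\end{pmatrix},\qquad t_j=|b_j/a_j|>0 .
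$$

After a rotation of $\phi$, the position probabilities are those of the walk with steps

$$
S(k+\theta_j)A(t_j),\qquad\theta_j=\alpha_j+\beta_{j+1}\ \ ({\rm mod}\ \pi). \tag{2}
$$

The number $\zeta_j=e^{2i\theta_j}$ is the phase of $a_jb_ja_{j+1}b_{j+1}^*$. We call $(t_j,\zeta_j)$ the *reduced sequence*. The coins $\sigma_3A(\tan\alpha)$ of [4] give the same probabilities as $A(\tan\alpha)$, since $\sigma_3$ amounts to a phase and a shift of $k$ by $\pi/2$.

### B. Formulae for expectations

For real $k$, define unit vectors $\mathbf e_j$ by $\boldsymbol\sigma\cdot\mathbf e_j=-U_j^\dagger\sigma_3U_j$, and put $\mathbf r_n=\sum_{j\le n}\mathbf e_j$. Then $iU_n^\dagger U_n'=\boldsymbol\sigma\cdot\mathbf r_n$. Since position acts as $i\,d/dk$,

$$
\langle X_n^2\rangle=\int_k|\mathbf r_n|^2,\qquad
\langle e^{i\xi X_n/n}\rangle=\int_k\phi^\dagger U_n(k)^\dagger U_n(k-\xi/n)\phi . \tag{3}
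$$

For a finite word $w$ of coins, of length $|w|$, we define $U_w$ and $\mathbf r_w$ in the same way. Let $R_w$ be the rotation given by $\boldsymbol\sigma\cdot R_w\mathbf x=U_w^\dagger(\boldsymbol\sigma\cdot\mathbf x)U_w$. Then

$$
\mathbf r_{ww'}=\mathbf r_w+R_w\mathbf r_{w'},\qquad R_{ww'}=R_wR_{w'} . \tag{4}
$$

A *factor* of a sequence is a word formed by consecutive terms.

### C. Earlier results

For the constant coin $A(t)$, with $u=(1+t^2)^{-1/2}$, Konno's density is

$$
\frac{\sqrt{1-u^2}}{\pi(1-y^2)\sqrt{u^2-y^2}}\,\bigl[1-(s_3+ts_1)y\bigr],\qquad|y|<u . \tag{5}
$$

Limit densities are also known for period two and certain special phase modulations [5], and for a model of period three [6]. Independent and Markovian coins were analyzed in [7,8]. For Fibonacci, Thue–Morse and Rudin–Shapiro orderings in time, the results known to us are numerical [4,9,10]. Romanelli [9] related the Fibonacci walk to the trace map of [11], which we also use.

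## III. MAP TO THE WEYL EQUATION

### A. Averaging and the limit law

For real $k$ and complex $\kappa$ we have exactly

$$
Y_j:=U_j(k)^\dagger U_j(k+\kappa)=e^{-i\kappa\boldsymbol\sigma\cdot\mathbf e_j}\cdots e^{-i\kappa\boldsymbol\sigma\cdot\mathbf e_1}.
$$

Let $n|\kappa|\le M$, let $|\mathbf v|\le1$, and put $\Delta=\max_{j\le n}|\mathbf r_j-j\mathbf v|/n$. Set

$$
Z_j=[1+i\kappa\boldsymbol\sigma\cdot(\mathbf r_j-j\mathbf v)]Y_j .
$$

In $Z_j-e^{-i\kappa\boldsymbol\sigma\cdot\mathbf v}Z_{j-1}$ the terms linear in $\kappa$ cancel. The remainder is $O(|\kappa|^2(1+n\Delta))$, with a constant depending only on $M$. Summing over $j$ and using $Z_n-Y_n=O(\Delta)$ gives

$$
\bigl\|U_n(k)^\dagger U_n(k+\kappa)-e^{-in\kappa\,\boldsymbol\sigma\cdot\mathbf v}\bigr\|\le C_M(\Delta+1/n). \tag{6}
$$

The exponential is the propagator of a Weyl particle of momentum $\mathbf v$, with $n\kappa$ as its time.

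If $\mathbf r_n/n\to\mathbf v$, then $\Delta\to0$. By (3), the characteristic function of $X_n/n$ then tends to $\int_k\phi^\dagger e^{i\xi\boldsymbol\sigma\cdot\mathbf v}\phi$. Since $|X_n|\le n$, we obtain the following.

**Proposition.** *If $\mathbf r_n(k)/n\to\mathbf v(k)$ for almost every $k$, then $X_n/n$ converges in law, with all moments, to*

$$
\nu=\int_k\sum_\pm\frac{1\pm\mathbf s\cdot\hat{\mathbf v}(k)}2\,\delta_{\pm|\mathbf v(k)|}, \tag{7}
$$

*where $\hat{\mathbf v}=\mathbf v/|\mathbf v|$, and $\hat{\mathbf v}=0$ if $\mathbf v=0$.*

### B. Orbits of periodic sequences

Let a word $p$ be repeated periodically. By (4), $\mathbf v$ exists and is the projection of $\mathbf r_p/|p|$ onto the fixed space of $R_p$. Write $U_p=e^{-iq\,\boldsymbol\sigma\cdot\hat{\mathbf q}}$. Taking the trace of $U_p'=-iU_p\,\boldsymbol\sigma\cdot\mathbf r_p$ gives

$$
\mathbf v(k)=q'(k)\,\hat{\mathbf q}(k)/|p| .
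$$

For $|p|=1$, the curve $q\hat{\mathbf q}$ is the orbit of [3].

The function $\cos q$ is a trigonometric polynomial whose top harmonic has amplitude $\prod|a_j|\in(0,1)$. It therefore cannot have the form $\cos(ck+c')$. So $q'$ is analytic outside a finite set and is constant on no interval. It follows that $\mathbf v\ne0$ almost everywhere and that $\nu$ has a density. The Riemann–Lebesgue lemma also gives

$$
\lim_{N\to\infty}\int_kF(k,Nq(k))=\int_k\int_{-\pi}^{\pi}\frac{d\psi}{2\pi}F(k,\psi) \tag{8}
$$

for bounded measurable $F$ that is continuous and $2\pi$-periodic in $\psi$.

## IV. LIMIT THEOREMS

### A. Stationary sequences

Let $\omega=(A_j)$ be stationary and ergodic under the shift $T$. We use the skew-product argument by which the degree of an SU(2) cocycle is defined [12].

For fixed $k$, the map $(\omega,g)\mapsto(T\omega,S(k)A_1g)$ preserves the product of the law of $\omega$ with Haar measure. The Birkhoff averages of $-g^\dagger\sigma_3g$ are $g^\dagger(\boldsymbol\sigma\cdot\mathbf r_n/n)g$. By the theorems of Birkhoff and Fubini, for almost every $\omega$ the limit (1) exists for almost every $k$.

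By (4), $|\mathbf v(k)|$ is shift invariant, so it equals a nonrandom number $c(k)$. Also $\mathbf e_{j-1}\cdot\mathbf e_j=2|a_j|^2-1$, so that $|\mathbf e_{j-1}+\mathbf e_j|=2|a_j|$. Averaging over $j$ gives $c(k)\le\mathbb E|a_1|$. This proves our first result.

**Theorem 1.** *For almost every realization of a stationary ergodic coin sequence, and every initial qubit, $X_n/n$ converges in law and in all moments to (7). The limit of $|X_n|/n$ depends on neither the realization nor the qubit. It is supported in $[0,\mathbb E|a_1|]$.*

Constant coins attain this bound on the support.

### B. Elliptic coins and their planar orbits

Take Jacobi elliptic functions of modulus in $[0,1)$ and quarter period $K$. For $0<\gamma<K$ and real $\gamma_0$, let

$$
A_j=A(t_j),\qquad t_j=\frac{{\rm sn}\,\gamma}{{\rm cn}\,\gamma}\,{\rm dn}(j\gamma+\gamma_0). \tag{9}
$$

This sequence is not periodic when the modulus is positive and $\gamma/K$ is irrational. The addition formula for dn gives McMillan's recurrence

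$$
t_{j+1}+t_{j-1}=\frac{2\lambda t_j}{1+t_j^2},\qquad\lambda=\frac{{\rm dn}\,\gamma}{{\rm cn}^2\gamma}.
$$

This is a stationary Ablowitz–Ladik equation [13], and we use its Lax matrix. With $x=\cos2k-\lambda$, put

$$
H_j=\begin{pmatrix}x+t_jt_{j+1}&t_{j+1}e^{2ik}-t_j\\t_{j+1}e^{-2ik}-t_j&-x-t_jt_{j+1}\end{pmatrix}.
$$

By the recurrence, $A(t_j)H_{j-1}A(t_j)^\dagger$ has first row $(x+t_jt_{j+1},\ t_{j+1}-t_je^{-2ik})$. Conjugating by $S(k)$ turns this matrix into $H_j$. Hence $H_nU_n=U_nH_0$.

Write $H_0=\boldsymbol\sigma\cdot\mathbf h$. The vector

$$
\mathbf h=(t_1\cos2k-t_0,\ -t_1\sin2k,\ x+t_0t_1)
$$

traces a plane ellipse. Its length satisfies $|\mathbf h|^2=x^2+J$, where $J=t_0^2t_1^2+t_0^2+t_1^2-2\lambda t_0t_1$.

Differentiating $H_nU_n=U_nH_0$ in $k$ gives

$$
[H_0,U_n^\dagger U_n']=H_0'-U_n^\dagger H_n'U_n ,
$$

so $\mathbf h\times\mathbf r_n$ stays bounded. Along $\mathbf h$ we have $\mathbf h\cdot\mathbf e_j=-\frac12{\rm tr}\,\sigma_3H_j=-(x+t_jt_{j+1})$. Let $\tau$ be the mean of the quasiperiodic sequence $t_jt_{j+1}$. Then, for all but finitely many $k$,

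$$
\mathbf v(k)=-\frac{x+\tau}{x^2+J}\,\mathbf h(k).
$$

In (7) the term containing $s_2$ is odd in $k$ and drops out. The variable $x+\lambda$ has the arcsine law. The equation $|\mathbf v|^2=y^2$ has the roots

$$
x_\pm(y)=\frac{-\tau\pm y\sqrt{\tau^2+J(1-y^2)}}{1-y^2}.
$$

Changing variables from $x$ to $y$ gives the density.

**Theorem 2.** *For the coins (9), $X_n/n$ converges in law to the density on $(-1,1)$ given by*

$$
\sum_{x=x_\pm(y)}\frac{|dx/dy|}{2\pi\sqrt{1-(x+\lambda)^2}}
\left[1-y\,\frac{s_1\{t_1(x+\lambda)-t_0\}+s_3(x+t_0t_1)}{x+\tau}\right],
$$

*where only real roots with $|x+\lambda|<1$ are counted.*

At modulus zero we have $t_j=t$, $\lambda=1+t^2$, $\tau=t^2$ and $J=-t^4$. Only the root $-t^2(1+y^2)/(1-y^2)$ contributes, and the formula reduces to (5).

### C. Linearly recurrent sequences

A sequence of finitely many coins is *linearly recurrent* if, for some integer $K$ and all $n$, each factor of length $Kn$ contains each factor of length $n$. All primitive substitution sequences have this property [14].

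The reduced sequence inherits linear recurrence, so we work with the steps (2). Its *hull* is the set of two-sided sequences having the same factors. As in Kotani's theory of Schrödinger operators [15], we show that ballistic motion would force the past to determine the future. The Herglotz property used there is not available for SU(2), and Steps 2 and 4 replace it.

*Step 1: uniform limits.* We recall an argument of [16]. Let $F$ be subadditive on factors, with $0\le F(w)\le C|w|$. Then $\max_{|w|=n}F(w)/n$ has a limit $f$. Suppose that arbitrarily long factors satisfy $F(w)\le(f-\epsilon)|w|$. Every factor of length $K|w|$ contains $w$, so it has $F\le(Kf-\epsilon+o(1))|w|$. This contradicts the definition of $f$. Therefore, uniformly over factors as $|w|\to\infty$,

$$
\frac{|\mathbf r_w(k)|}{|w|}\to c(k)\quad(k\in\mathbb R),\qquad
\frac{\log\|U_w(k)\|}{|w|}\to L(k)\quad(k\in\mathbb C). \tag{10}
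$$

The function $L$ is nonnegative and vanishes on $\mathbb R$. It is upper semicontinuous, being an infimum of continuous functions.

*Step 2: the domain where $L>0$.* Appendix A proves the following.

**Lemma.** *Let $0<\delta<1$ and $\delta\Lambda\ge4$. Suppose that, at some complex $k$, all factors $ww'$ with $|w|=|w'|=N$ satisfy*

$$
\|U_w\|\ge\Lambda,\qquad\|U_{ww'}\|\ge(\delta+2\Lambda^{-2})\|U_w\|\|U_{w'}\| .
$$

*Then $L$ is positive and harmonic near $k$. For each sequence in the hull there is a unique line $E^+\subset\mathbb C^2$ that decays forward in time, and a unique line $E^-$ that decays backward. These lines are distinct and holomorphic near $k$. Their angle at $k$ tends to $\pi/2$ as $\delta\to1$ and $\Lambda\to\infty$, uniformly in all other data.*

By uniqueness, $E^+$ depends only on the future letters $j\ge1$, and $E^-$ only on the past letters $j\le0$.

If $L(k)>0$, then by (10) the Lemma applies for large $N$, with $\Lambda=e^{NL/2}$ and $\delta=e^{-NL/4}$. Both $L$ and $E^\pm$ are functions of $z=e^{2ik}$. So the set

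$$
\mathcal D=\{z:0<|z|<1,\ L>0\}
$$

is open, and $L$ is harmonic on it. By semicontinuity, $L\to0$ at every boundary point other than $z=0$. The maximum principle shows that every component of $\mathcal D$ has $0$ on its boundary. Step 3 shows that $\mathcal D$ contains a punctured neighborhood of $0$. Hence $\mathcal D$ is connected.

*Step 3: $E^+$ determines the future.* The $j$th step sends the line of $(1,\mu_{j-1})^T$ to that of $(1,\mu_j)^T$ when

$$
\mu_{j-1}=\frac{t_j+z\zeta_j\mu_j}{1-t_jz\zeta_j\mu_j}.
$$

For small $|z|$, these maps send the disc $|\mu|\le1+\max t_j$ into itself and contract it. There is thus a bounded solution $\mu_j(z)$, holomorphic at $0$, with $\mu_{j-1}(0)=t_j$. Each step multiplies the corresponding vectors by $O(|z|^{1/2})$. So $L>0$ for small $z\ne0$, and $(1,\mu_0)^T$ spans $E^+$.

Now $\mu_0$ determines $t_1=\mu_0(0)$, and then the function

$$
\zeta_1\mu_1=\frac{\mu_0-t_1}{z(1+t_1\mu_0)}.
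$$

Since $\mu_1(0)>0$, this determines both $\zeta_1$ and $\mu_1$. Continuing as in Schur's algorithm, we recover all future letters.

*Step 4: behavior near the real axis.* Suppose that $c>0$ on a set of positive measure. By Egorov's theorem there is a compact set $E$ of positive measure on which $c\ge c_0>0$ and the first limit in (10) is uniform.

Take a factor of length $n$ with partial sums $\mathbf r_j$, and put $\vartheta=j/n$. Then

$$
|\mathbf r_j-\vartheta\mathbf r_n|^2=(1-\vartheta)|\mathbf r_j|^2+\vartheta|\mathbf r_n-\mathbf r_j|^2-\vartheta(1-\vartheta)|\mathbf r_n|^2 .
$$

On $E$, the three lengths on the right are $cj$, $c(n-j)$ and $cn$, up to $o(n)$. The right side is therefore $o(n^2)$. So (6) applies with $\mathbf v=\mathbf r_n/n$ and with $\Delta\to0$ uniformly.

Fix a large $M$. Let $k\in E$, $|{\rm Re}\,\kappa|\le{\rm Im}\,\kappa=\eta$ and $N=\lceil M/\eta\rceil$. As $\eta\to0$, (6) shows that $\|U_w(k+\kappa)\|$ tends uniformly to $e^{Mc(k)}$ for $|w|=N$, and to $e^{2Mc(k)}$ for $|w|=2N$. The Lemma then applies with $\Lambda=e^{Mc_0}/2$ and $\delta=1-3\Lambda^{-2}$.

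Consequently, for small $\eta_0$ we have $L>0$ on

$$
G=\{x+i\eta:\ k_1<x<k_2,\ {\rm dist}(x,E)<\eta<\eta_0\}.
$$

We choose $k_1,k_2\in E$ so that $k_2-k_1<\eta_0$ and $E\cap[k_1,k_2]$ has positive measure. Then $G$ is a Jordan domain with rectifiable boundary. Since $M$ is arbitrary, $E^+$ and $E^-$ become orthogonal as $\eta\to0$ in $G$.

*Step 5: uniqueness.* Suppose also that the reduced sequence is not periodic. By recurrence it is not eventually periodic. The Morse–Hedlund theorem [17] then provides factors of every length that have two different continuations. By compactness, the hull contains two sequences with the same past and different futures.

Let $P$ and $P'$ be the projections onto their common line $E^-$ along their respective lines $E^+$. The difference $P-P'$ is holomorphic on $G$. It tends to zero as $\eta\to0$, because both projections approach the orthogonal projection onto $E^-$.

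The Lusin–Privalov theorem [18] states that a holomorphic function on a rectifiable Jordan domain vanishes identically if its nontangential limits vanish on a set of positive length. Thus $P=P'$. The two lines $E^+$ agree on $G$, hence on the connected set $\mathcal D$. Step 3 makes the two futures equal, which is a contradiction.

So $c=0$ almost everywhere in the aperiodic case. Together with (3) and Sec. III B, this gives a dichotomy.

**Theorem 3.** *For every linearly recurrent coin sequence and every initial qubit, $X_n/n$ converges in law. If the reduced sequence is periodic, the limit has a density. Otherwise $\langle X_n^2\rangle=o(n^2)$, and the limit is $\delta_0$.*

The second case includes the Fibonacci, Thue–Morse, period-doubling and Rudin–Shapiro orderings of any two coins with $|a|\ne|a'|$.

### D. A ballistic aperiodic ordering

Kotani proved that an aperiodic ergodic potential with finitely many values has no absolutely continuous spectrum [15]. By analogy, one might expect every aperiodic ordering of two coins to have zero velocity. We construct a counterexample.

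*Almost commuting words.* Fix two words $p$ and $p'$. In an orthonormal basis where $U_p={\rm diag}(e^{-iq},e^{iq})$, let $(\alpha_w,\beta_w)$ be the first row of $U_w$, and put $\rho_w(k)=|\beta_w|$. We claim that $\int_k\rho_w$ can be made arbitrarily small by a concatenation $w$ of copies of $p$ and $p'$ that uses $p'$.

Matrix multiplication gives

$$
\rho_{wp^Nw}=2\rho_w\sqrt{1-\rho_w^2}\;|\cos(Nq-\arg\alpha_w)| .
$$

Regard each $\rho_w$ as a random variable, with $k$ uniform. By (8), the weak closure of the set of their laws is invariant under the Markov transition

$$
\rho\mapsto2\rho\sqrt{1-\rho^2}\,|\cos\psi|,\qquad\psi\ \text{uniform}.
$$

This chain stays in $[0,1]$, so

$$
\log\rho_n\le\min_{0\le i\le n}\sum_{j=i+1}^n\log|2\cos\psi_j| .
$$

The summands are independent, with mean zero and finite positive variance. After time reversal, the right side is the running minimum of a centered random walk. It tends to $-\infty$ in probability, which proves the claim. A related slowing mechanism for Thue–Morse drives is discussed in [19].

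*The construction.* Start from two coins $p_0=A$ and $p_0'=A'$ with $|a|\ne|a'|$. Given $p_m$ and $p_m'$, choose $w$ as above and set

$$
p_{m+1}=p_m^Nwp_m,\qquad p'_{m+1}=p_m^Nwp'_m .
$$

Let $\mathbf v_m$ be the orbit of the periodic repetition of $p_m$, and let

$$
\Delta_m=\max_{j\le|p_m|}|\mathbf r_j-j\mathbf v_m|/|p_m| .
$$

As $N\to\infty$ with $w$ fixed, we have $\mathbf r_{p_{m+1}}/|p_{m+1}|\to\mathbf v_m$ and $\Delta_{m+1}\le|\mathbf v_{m+1}-\mathbf v_m|+o(1)$.

If $\rho_w=0$, then $R_{p_{m+1}}$ fixes $\mathbf v_m$. Otherwise the squared sine of the angle between the axes of $R_{p_m}$ and $R_{p_{m+1}}$ is

$$
\frac{\rho_w^2}{\rho_w^2+(1-\rho_w^2)\sin^2\psi},\qquad\psi=(N+1)q-\arg\alpha_w .
$$

Its average over $\psi$ is $\rho_w$. By Sec. III B,

$$
\limsup_{N\to\infty}\int_k|\mathbf v_{m+1}-\mathbf v_m|^2\le\int_k\rho_w .
$$

Given $\epsilon>0$, we can therefore choose $w$, and then $N$, so that:

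1. $\int_k(|\mathbf v_{m+1}-\mathbf v_m|+\Delta_{m+1})\le2^{-m-1}\epsilon$;
2. $|\mathbf v_{m+1}-\mathbf v_m|\le2^{-m-1}|\mathbf v_m|$ outside a set of measure $2^{-m}$;
3. $p_m^N$ fills all of $p_{m+1}$ except a fraction at most $2^{-m}$.

By condition 1, $\mathbf v_m\to\mathbf v$ and $\Delta_m\to0$ almost everywhere, and $\int_k|\mathbf v-\mathbf v_0|\le\epsilon$. By condition 2 and the Borel–Cantelli lemma, $\mathbf v\ne0$ almost everywhere.

Consider the sequence $\lim p_m$. Since $R_{p_m}\mathbf v_m=\mathbf v_m$, Eq. (4) and condition 3 give

$$
|\mathbf r_n/n-\mathbf v_m|\le2\Delta_m+2^{1-m}\qquad(|p_m|\le n\le|p_{m+1}|).
$$

So the Proposition applies.

The words $p_m$ and $p'_m$ differ only in their last letter, and both occur infinitely often. Hence the sequence is not eventually periodic. It agrees with the periodic repetition of $p_m$ except at multiples of $|p_m|$. Hence it is strictly ergodic: every factor has a uniform positive frequency. We have reached the following result.

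**Theorem 4.** *For any two coins $A,A'$ with $|a|\ne|a'|$ and any $\epsilon>0$, there is an aperiodic, strictly ergodic ordering for which $X_n/n$ converges to a law with no atom at zero. Its characteristic function differs from that of Konno's law for $A$ by at most $\epsilon|\xi|$.*

### E. Sturmian and Fibonacci sequences

Given integers $d_m\ge1$, define

$$
W_{-1}=A',\quad W_0=A,\quad W_{m+1}=W_m^{d_{m+1}}W_{m-1},\quad\ell_m=|W_m| .
$$

A sequence is *Sturmian* if each of its factors occurs in some $W_m$ [17]. For unbounded $d_m$ it is not linearly recurrent. The *Fibonacci sequence* is $\lim W_m$ with all $d_m=1$.

The recursion shows that

$$
I(k)=\tfrac12\|[U_{W_m},U_{W_{m-1}}]\|\le1
$$

does not depend on $m$. This is the invariant of [11]. At $m=0$ the commutator has the same norm as $SA'A^{-1}S^{-1}-A^{-1}A'$, so

$$
I^2=[{\rm Im}(b'b^*)]^2+\tfrac14\bigl|e^{2ik}(ab'-a'b)-(a^*b'-a'^*b)\bigr|^2 .
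$$

If ${\rm Im}(b'b^*)\ne0$, then $I$ is bounded away from zero. Otherwise $A'A^{-1}$ and $A^{-1}A'$ have equal diagonals, so their off-diagonal entries have equal moduli. In that case $I=|ab'-a'b|\,|\sin(k-k_0)|$ for some $k_0$.

Let $m(n)$ be the largest $m$ with $\ell_m\le n$. Appendix B proves that

$$
|\mathbf r_n(k)|\le Cn\,e^{-c\,m(n)I(k)^2} \tag{11}
$$

with absolute constants $C,c>0$. Inserting (11) in (3) gives the upper bounds below. Appendix C supplies the lower bound.

**Theorem 5.** *(a) For every Sturmian ordering there are $C,c>0$, depending only on the coins, such that*

$$
\langle X_n^2\rangle\le
\begin{cases}
Cn^2e^{-c\,m(n)},&{\rm Im}(b'b^*)\ne0,\\
Cn^2/\sqrt{1+m(n)},&{\rm Im}(b'b^*)=0,\ |a|\ne|a'|.
\end{cases}
$$

*(b) For the Fibonacci ordering, ${\rm Im}(b'b^*)\ne0$ implies $\langle X_n^2\rangle=O(n^{2-\epsilon})$ for some $\epsilon>0$. For the real coins $A(\tan\alpha)$ and $A(\tan\beta)$, and almost every $(\alpha,\beta)\in(0,\pi/2)^2$,*

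$$
\langle X_n^2\rangle=O\!\left(\frac{n^2}{\sqrt{\log n}}\right),\qquad
\limsup_{n\to\infty}\frac{\log\langle X_n^2\rangle}{\log n}=2 .
$$

## V. CONCLUDING REMARKS

The initial qubit $(1,i)^T/\sqrt2$ of [4] is an eigenvector of $\sigma_2$. This matrix commutes with $A(t)$ and reverses the shift, so the walk is symmetric and $\langle X_n^2\rangle$ is its variance. By Theorem 5, for almost every pair of angles an exponent fitted below one describes only a finite range of times. The cause is the neighborhood of $k=0$, where the two steps nearly commute.

Two questions are left open. We have not found the exact order of the variance for real Fibonacci coins, and our lower bound holds only along a subsequence of times. We also do not know whether a ballistic stationary sequence of finitely many coins can have a reduced sequence of positive entropy.

## APPENDIX A: INVARIANT LINES

The Lemma is a cone version of the avalanche principle [20]. Cut a sequence in the hull into blocks of length $N$, with matrices $B_j\in{\rm SL}(2,\mathbb C)$. The singular value decomposition gives unit vectors $f_j,g_j$ with

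$$
\bigl\|B_j/\|B_j\|-f_jg_j^\dagger\bigr\|\le\Lambda^{-2}.
$$

The hypothesis then implies $|g_{j+1}^\dagger f_j|\ge\delta$.

If $x$ is a unit vector with $|g_j^\dagger x|=t$, the angle between $B_jx$ and $f_j$ has tangent at most $1/(t\Lambda^2)$. Let $D_j$ be the disc of lines with $t\ge\delta/2$. On $D_j$ this tangent is at most $\delta/8$. So $B_j$ maps $D_j$ into the part of $D_{j+1}$ where $t\ge3\delta/4$. It also stretches vectors of $D_j$ by at least $\delta\Lambda/2\ge2$.

Only finitely many blocks occur. With the discs kept fixed, the strict inclusions and a stretching factor $3/2$ therefore persist near $k$. By the Schwarz lemma, the $B_j$ contract the hyperbolic metrics of the discs uniformly. Their inverses do the same on the complementary discs.

The nested images thus shrink to invariant lines $E_j^-\in D_j$ and $E_j^+\notin D_j$. These are holomorphic, as uniform limits, and they are uniformly separated. Vectors of $E^-$ grow forward and decay backward. Since $\det B_j=1$, vectors of $E^+$ do the opposite. This also gives uniqueness.

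The function $L$ is the limit of the uniformly bounded harmonic functions $(mN)^{-1}\log|g_m^\dagger B_{m-1}\cdots B_0g_0|$. So it is harmonic, and it is at least $N^{-1}\log(3/2)$.

Finally, at $k$ the line $E_j^-$ makes an angle at most $2/(\delta\Lambda^2)$ with $f_{j-1}$, and $|g_j^\dagger f_{j-1}|\ge\delta$. The line $E_j^+$ has $t\le8/(\delta\Lambda^2)$, since otherwise its image would lie in $D_{j+1}$. These bounds give the assertion about the angle. ∎

## APPENDIX B: THE STURMIAN BOUND

Write $U_{W_m}=x_m+i\boldsymbol\sigma\cdot\mathbf u_m$, so that $I=|\mathbf u_m\times\mathbf u_{m+1}|$. Put $R=R_{W_m}$, $Q=R_{W_{m+1}}$ and $\mathbf r=\mathbf r_{W_m}$. For every unit vector $\mathbf e$,

$$
2I\le2|\mathbf u_m\times\mathbf e|+2|\mathbf u_{m+1}\times\mathbf e|=|R\mathbf e-\mathbf e|+|Q\mathbf e-\mathbf e| .
$$

Therefore each of the triples

$$
(R^i\mathbf r,\ R^{i+1}\mathbf r,\ QR^i\mathbf r),\qquad(\mathbf r,\ Q\mathbf r,\ QR\mathbf r)
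$$

contains two vectors at distance at least $I|\mathbf r|$. The sum of such a triple has length at most $(3-I^2/4)|\mathbf r|$.

Let $\lambda_m=\max_{j\in\{m-1,m\}}|\mathbf r_{W_j}|/\ell_j$. By (4), it is nonincreasing. Cut $W_{m+3}$ into blocks $W_m$ and $W_{m-1}$, and count disjoint triples among their contributions to (4).

*Case 1: $d=d_{m+1}\ge2$.* The word $W_{m+3}$ consists of $K\ge2$ copies of $W_{m+1}$, separated by at most one $W_m$. It contains $\lfloor K/2\rfloor$ disjoint copies of $W_m^dW_{m-1}W_m^d$. Up to a rotation, each gives $\lfloor d/2\rfloor$ disjoint triples of the first kind, with $i=0,2,\dots$. Since $\ell_{m+3}\le4Kd\,\ell_m$, there are at least $Kd/9\ge\ell_{m+3}/(36\ell_m)$ triples.

*Case 2: $d_{m+1}=d_{m+2}=1$.* Here $W_{m+3}=(W_mW_{m-1}W_m)^{d_{m+3}}W_mW_{m-1}$. It contains at least $d_{m+3}/2\ge\ell_{m+3}/(10\ell_m)$ disjoint copies of $W_mW_{m-1}W_mW_m$. Each gives a triple of the second kind.

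In both cases,

$$
|\mathbf r_{W_{m+3}}|\le(1-I^2/144)\lambda_m\ell_{m+3}.
$$

If neither case holds at $m$, Case 1 holds at $m+1$. Copies of $W_j$ fill at least half of $W_{j+1}$, so in all cases

$$
\lambda_{m+5}\le(1-I^2/288)\lambda_m .
$$

A factor of length $n$ consists of blocks $W_j$ and $W_{j-1}$ and two end pieces. Thus $|\mathbf r_n|\le\lambda_jn+2\ell_j$. Taking $j=\lfloor m(n)/2\rfloor$ and using $\ell_{i+2}\ge2\ell_i$ gives (11). ∎

## APPENDIX C: THE FIBONACCI LOWER BOUND

*The trace map.* The points $\xi_m(k)=(x_{m+1},x_m,x_{m-1})$ evolve under $f(x,y,z)=(2xy-z,x,y)$. For the real coins they satisfy

$$
1-x^2-y^2-z^2+2xyz=I(k)^2=\sin^2(\alpha-\beta)\sin^2k .
$$

The part of $[-1,1]^3$ where this polynomial is nonnegative is the convex body of $3\times3$ correlation matrices. Its boundary is the image of the torus under

$$
\Pi(\theta,\theta')=(\cos(\theta+\theta'),\cos\theta,\cos\theta'),
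$$

which identifies only opposite points. We have $f\circ\Pi=\Pi\circ F$, where $F(\theta,\theta')=(\theta+\theta',\theta)$ has eigenvalues $g=(1+\sqrt5)/2$ and $-1/g$. Also $\xi_0(0)=\Pi(\alpha,\beta)$.

We assume that $\alpha\ne\beta$ and that the forward $F$-orbit of $(\alpha,\beta)$ is dense in the torus. This holds almost everywhere, because $F$ is ergodic.

For small $\eta$, project the path $\xi_m(k)$, $0\le k\le\eta$, radially onto the boundary. Paths in the quotient by a finite group can be lifted [21], so we obtain a continuous path $\Theta(k)\in\mathbb R^2$. By uniform continuity, for each fixed $T$,

$$
\xi_{m+T}(k)-\Pi(F^T\Theta(k))\to0\qquad(\eta\to0), \tag{12}
$$

uniformly in $m$ and $k$.

*Crossings multiply.* Fix a closed rectangle $\mathcal Q\subset(0,\pi)^2$ with sides along the eigendirections of $F$. Call a subinterval of $[0,\eta]$ an *$m$-crossing* if, on it, $x_{m+1}<x_mx_{m-1}$ and the path $(\arccos x_m,\arccos x_{m-1})$ runs inside $\mathcal Q$ from one contracting side to the other. This path can serve as $\Theta$ in (12).

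Its image under $F^T$ runs within $O(g^{-T})$ along an expanding segment whose length is proportional to $g^T$. The slope is irrational. So for large $T$ the segment passes, modulo $2\pi$, at least $c_1g^T$ times completely through the middle third of $\mathcal Q$, with $c_1>0$ independent of $T$. By (12), if $\eta$ is small enough for this $T$, every $m$-crossing contains at least $c_1g^T$ disjoint $(m+T)$-crossings.

*A crossing exists.* We first show that for each small $k>0$ there is an $m$ with $|\xi_m(k)-\xi_m(0)|\ge1/4$.

Suppose not. The dense orbit comes arbitrarily close to the fixed point $0$ of $F$. So there are arbitrarily long runs of indices on which $\epsilon_m=1-x_m(k)$ lies in $[0,1/2]$. On such a run,

$$
\epsilon_{m+1}+\epsilon_{m-2}=2(\epsilon_m+\epsilon_{m-1}-\epsilon_m\epsilon_{m-1})\ge\tfrac32(\epsilon_m+\epsilon_{m-1}).
$$

Summing shows that $\sum\epsilon_m$ over the run is bounded by an absolute constant. But $I^2\le(1-x_m^2)(1-x_{m-1}^2)$ gives $\epsilon_m+\epsilon_{m-1}\ge I(k)>0$. This is a contradiction.

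Now let $m$ be the first index at which $\xi_m([0,\eta])$ has diameter at least $1/4$. It tends to infinity as $\eta\to0$. Fix a large $T_0$ and take the lift $\Theta$ at index $m-T_0$. Along it, $\cos\theta$ and $\cos\theta'$ vary by less than $1/2$. Hence $\theta$ and $\theta'$ vary by less than $2\pi$.

The path $F^{T_0}\Theta$ therefore has contracting width $O(g^{-T_0})$. By (12), its diameter exceeds a positive absolute constant. So its expanding extent is bounded below. A fixed number of further iterations, again with (12), produces a crossing. Thus every sufficiently short interval $[0,\eta]$ contains an $m_0$-crossing for some $m_0$.

*Conclusion.* Fix a large $T$, and then a small $\eta$. At $m=m_0+jT$ there are at least $(c_1g^T)^j$ disjoint crossings. On each of them, $(x_m,x_{m-1})$ moves by at least a fixed distance. Since $|x_m'|\le\|U_{W_m}'\|=|\mathbf r_{\ell_m}|$,

$$
\int_k\bigl(|\mathbf r_{\ell_m}|+|\mathbf r_{\ell_{m-1}}|\bigr)\ge c_2(c_1g^T)^j .
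$$

We have $\ell_m\asymp g^m$. Equation (3) and the Cauchy–Schwarz inequality now give

$$
\limsup_{n\to\infty}\frac{\log\langle X_n^2\rangle}{\log n}\ge2+\frac{2\log c_1}{T\log g}.
$$

Letting $T\to\infty$ completes the proof. ∎
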